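# A short proof of the critical mass theorem for a quasilinear chemotaxis model with indirect signal production

Claude

*Autonomous unpublished manuscript*

**Abstract.** Laurençot and Walker recently identified the critical mass for radial solutions of a quasilinear chemotaxis system with indirect signal production. Their proof of blowup rests on a concentration analysis of sequences of stationary states. We give a short, elementary proof of their theorem. Integrating the cell flux against $x$ bounds the energy from below in terms of its dissipation, and blowup follows from a scalar differential inequality. No stationary states, compactness of orbits or extremal functions are needed. The argument also gives an explicit energy threshold and a growth estimate.

## 1. Introduction

### 1.1. The theorem

Let $d\ge3$, $m=2-2/d$ and $p\in(2d,\infty)$. Let $B\subset\mathbb R^d$ be the ball of radius $R$ centred at the origin. Put $P(s)=(1+s)^m$, and let $K=(1-\Delta)^{-1}$ on $B$ with the homogeneous Neumann condition. We consider

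$$
u_t=\operatorname{div}J,\qquad J=\nabla P(u)-u\nabla v,\qquad v=Kw,\qquad w_t=u-w \tag{1}
$$

in $B$, with $\partial_\nu u=0$ on $\partial B$.

For $M>0$, let $\mathcal I_M$ be the set of pairs of nonnegative radial functions $(u,w)\in W^{1,p}(B)\times L^\infty(B)$ with $\int_Bu=M$. A *solution* with initial value $(u^0,w^0)\in\mathcal I_M$ is a nonnegative radial solution of (1) such that

$$
u\in C([0,\infty);W^{1,p})\cap C((0,\infty);W^{2,p})\cap C^1((0,\infty);L^p),\qquad w\in C^1([0,\infty);L^\infty).
$$

Since $J\cdot\nu=0$ on $\partial B$, the mass of $u$ is conserved, and the solution stays in $\mathcal I_M$.

Integrals and norms are over $B$, except for functions defined on all of $\mathbb R^d$ in (2) and Lemma 5. We write $(f,g)_H=\int_B(\nabla f\cdot\nabla g+fg)$, with norm $\|\cdot\|_H$. The energy is

$$
\mathcal L(u,w)=\int\phi(u)-\int uv+\frac12\|v\|_H^2,\qquad \phi''(s)=\frac{P'(s)}s,\quad \phi(1)=\phi'(1)=0,
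$$

where $v=Kw$.

Let $E(x)=|x|^{2-d}/((d-2)|\mathbb S^{d-1}|)$ and $Q(h)=\int_{\mathbb R^d}h\,(E*h)$. The critical mass $M_c$ of [2] is the largest constant such that

$$
\frac12Q(h)\le\frac1{m-1}\Big(\frac{\|h\|_1}{M_c}\Big)^{2/d}\|h\|_m^m\qquad\text{for all }h\in L^1(\mathbb R^d)\cap L^m(\mathbb R^d). \tag{2}
$$

This is a restatement of the definition in [9]. The constant is positive by the Hardy–Littlewood–Sobolev inequality [10, Theorem 4.3], which says that $Q$ is a bounded quadratic form on $L^{2d/(d+2)}$, and by Hölder's inequality $\|h\|_{2d/(d+2)}^2\le\|h\|_1^{2/d}\|h\|_m^m$.

**Theorem 1** (Laurençot–Walker [9, Theorem 2.3]).

**(I)** *If $0<M<M_c$, then for every initial value in $\mathcal I_M$ the functions $u,v,w$ are bounded on $[0,\infty)\times B$.*

**(II)** *If $M>M_c$, there is $\mu\in\mathbb R$ such that the set $\{(u^0,w^0)\in\mathcal I_M:\mathcal L(u^0,w^0)<\mu\}$ is nonempty, and every solution starting in it blows up in infinite time: $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.*

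Thus unbounded radial solutions exist for every mass above $M_c$ and for no mass below it. In particular, the boundedness threshold $\mathscr M_{th}^b$ and the unboundedness threshold $\mathscr M_{th}^u$ of [9] both equal $M_c$.

The theorem presupposes that every initial value in $\mathcal I_M$ has a unique solution in the above class. This background result rests on Amann's theory [1] and is quoted in [9, Theorem 2.1] from a companion paper. It is the only fact about (1) that we take as given. We do not use the accompanying boundedness and compactness statements. Remark 7 also recovers the a priori bound that excludes finite-time blowup.

### 1.2. Previous work

For the variant of (1) in which $-\Delta v=w-|B|^{-1}\int w$, Tao and Winkler [11] found the critical mass $8\pi$ for linear diffusion in a disc. For $d\ge3$, Fuest, Lankeit and Tanaka [5] proved boundedness for small mass and constructed unbounded solutions for large mass. Laurençot and Walker identified the threshold as $M_c$, first for that variant [8] and then for (1) in [9].

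To my knowledge, [9] contains the only previous proof of Theorem 1. There, part (I) combines an energy bound with a quoted boundedness criterion. Part (II) uses compactness of bounded orbits and LaSalle's principle, with $\mu$ equal to

$$
\mu_M^s=\inf\{\mathcal L(u,u):(u,u)\in\mathcal I_M\text{ is a stationary solution}\}.
$$

The main work is to show that $\mu_M^s>-\infty$ for $M\ne M_c$. This involves rescaling unbounded sequences of stationary states, the Gidas–Spruck Liouville theorem, a classification of entire solutions, a sup+inf inequality and quantization of mass. Several steps are referred to [8].

### 1.3. What is new

We replace that whole argument by one inequality, Lemma 4, proved by integration by parts and Cauchy–Schwarz. Sections 2–4 give a complete proof of Theorem 1, including the energy inequality and the passage from $L^m$ to $L^\infty$ bounds.

The method also gives more. Define

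$$
b=\frac{(2d+R^2)M}{2d|B|},\qquad \mu_M=-\frac{4(|B|+M)+\frac12|B|b^2}{m-1}.
$$

**Theorem 2.** *Let $M>0$ and $(u^0,w^0)\in\mathcal I_M$.*

**(a)** *If $\mathcal L(u^0,w^0)<\mu_M$, then*

$$
\int_0^\infty\frac{dt}{\|1+u(t)\|_2^2}\le\frac{R^2}{\mu_M-\mathcal L(u^0,w^0)},\qquad\text{and}\qquad \limsup_{t\to\infty}\frac{\|u(t)\|_\infty}{t}=\infty .
$$

**(b)** *We have $\mu_M\le\mu_M^s<\infty$, also when $M=M_c$. If $\mathcal L(u^0,w^0)<\mu_M^s$, then $\|u(t)\|_m\to\infty$, and hence $\|u(t)\|_\infty\to\infty$, as $t\to\infty$.*

Part (b), proved in Section 5, is not needed for Theorem 1. It shows that (II) also holds at the particular level $\mu_M^s$ used in [9], with a limit in place of the upper limit.

**Sources of the ideas.** The energy, the bound (4) and the comparison with (2) come from [8, 9]; we prove what we need of them. Completing the square as in (3) is standard, see [3]. The link between the virial and the energy at the critical exponent, and the scaling argument of Lemma 5, appear in [2] for the whole-space parabolic–elliptic equation. Virial arguments were applied to critical fully parabolic systems in [4, 7], and Pohozaev-type identities to radial steady states in [6, 12]. Deducing blowup from an inequality between energy and dissipation is Winkler's strategy [13]. Lemma 6 uses the truncation method of De Giorgi and Stampacchia.

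The observation specific to (1) is to apply Pohozaev's identity to $Ku$ rather than to the signal $v=Kw$. The difference $Ku-v$ equals $v_t$, and its $H^1$ norm is controlled by the dissipation.

## 2. The energy

The operator $K$ maps $L^q$ boundedly into $W^{2,q}$ for $1<q<\infty$. It preserves nonnegativity, constants, integrals and radial symmetry. For $(u,w)\in\mathcal I_M$ we always write

$$
z=Ku,\qquad v=Kw,\qquad \mathcal D(u,w)=\int\frac{|J|^2}{1+u}+\|z-v\|_H^2 .
$$

Since $\int uf=(z,f)_H$ for $f\in H^1(B)$, completing the square gives

$$
\mathcal L(u,w)=\int\phi(u)-\frac12\|z\|_H^2+\frac12\|z-v\|_H^2. \tag{3}
$$

The function $z\in W^{2,p}\subset C^1(\bar B)$ is radial and satisfies the Neumann condition. So on $\partial B$ it has a constant value $z(R)\ge0$, and $\nabla z=0$ there. Green's formula for $z$ and $|x|^2$, with $R|\partial B|=d|B|$, gives

$$
2d|B|\,z(R)=2d\int z+\int|x|^2(u-z)\le(2d+R^2)M,\qquad\text{that is,}\quad z(R)\le b. \tag{4}
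$$

The function $\phi$ is nonnegative and continuous on $[0,\infty)$. By l'Hôpital's rule, $\phi(s)/s^m\to1/(m-1)$ as $s\to\infty$. Moreover $\phi-P/(m-1)$ has second derivative $m(1+s)^{m-2}/s>0$, so it lies above its tangent at $s=1$. This gives

$$
(m-1)\phi(s)\ge P(s)-2^m-m2^{m-1}(s-1)\ge P(s)-4(1+s).
$$

Together with (3), we obtain

$$
\mathcal L(u,w)\ge\frac1{m-1}\int P(u)-\frac12\|z\|_H^2-\frac{4(|B|+M)}{m-1}. \tag{5}
$$

Along a solution, write $L(t)=\mathcal L(u(t),w(t))$ and $D(t)=\mathcal D(u(t),w(t))$. Both are continuous on $[0,\infty)$. Applying $K$ to the equation for $w$ gives $v_t=z-v$.

**Lemma 3.** *Every solution satisfies $L(t)+\int_0^tD(s)\,ds\le L(0)$ for all $t\ge0$.*

*Proof.* For $0<\varepsilon<1$ define $\phi_\varepsilon$ by $\phi_\varepsilon''(s)=P'(s)/(s+\varepsilon)$ and $\phi_\varepsilon(1)=\phi_\varepsilon'(1)=0$. Let $L_\varepsilon$ be $L$ with $\phi_\varepsilon$ in place of $\phi$. Since $\nabla(\phi_\varepsilon'(u)-v)=(J-\varepsilon\nabla v)/(u+\varepsilon)$, for $t>0$ we have

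$$
\begin{aligned}
L_\varepsilon'&=\int(\phi_\varepsilon'(u)-v)\operatorname{div}J-(z-v,v_t)_H\\
&=-\int\frac{J\cdot(J-\varepsilon\nabla v)}{u+\varepsilon}-\|z-v\|_H^2\\
&\le-\int\frac{|J-\frac\varepsilon2\nabla v|^2}{1+u}+\frac\varepsilon4\|\nabla v\|_2^2-\|z-v\|_H^2 .
\end{aligned}
$$

Integrate in time and let $\varepsilon\downarrow0$. The limit is justified because $0\le\phi_\varepsilon\uparrow\phi$ and $J,\nabla v\in C([0,\infty);L^2)$. ∎

## 3. Blowup above the critical mass

**Lemma 4** (virial inequality). *For every $M>0$ and every $(u,w)\in\mathcal I_M$,*

$$
\mu_M-\mathcal L(u,w)\le R\,\|1+u\|_2\,\mathcal D(u,w)^{1/2}.
$$

*Proof.* We estimate from both sides the quantity

$$
V=\int x\cdot\big(\nabla P(u)-u\nabla z\big)=\int x\cdot\big(J+u\nabla(v-z)\big).
$$

Cauchy–Schwarz, applied to the second expression, gives

$$
V\le R\Big(\int(1+u)+\int u^2\Big)^{1/2}\mathcal D^{1/2}\le R\,\|1+u\|_2\,\mathcal D^{1/2}.
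$$

In the first expression, substitute $-u=\Delta z-z$ in the term $-u\nabla z$ and integrate by parts. Since $\nabla z=0$ on $\partial B$, the three resulting terms are

$$
\begin{aligned}
\int x\cdot\nabla P(u)&=d|B|\,P(u(R))-d\int P(u),\\
\int\Delta z\;x\cdot\nabla z&=-\int\Big(|\nabla z|^2+\frac12x\cdot\nabla|\nabla z|^2\Big)=\frac{d-2}2\int|\nabla z|^2,\\
-\int z\;x\cdot\nabla z&=\frac d2\int z^2-\frac d2|B|\,z(R)^2 .
\end{aligned}
$$

Add them, and use $P\ge0$, (4), the identity $d=(d-2)/(m-1)$, and finally (5):

$$
V\ge(d-2)\Big(\frac12\|z\|_H^2-\frac1{m-1}\int P(u)-\frac{|B|b^2}{2(m-1)}\Big)\ge(d-2)\big(\mu_M-\mathcal L(u,w)\big).
$$

As $d-2\ge1$, the lemma follows. ∎

**Proof of Theorem 2(a).** Put $y(t)=\mu_M-L(0)+\int_0^tD(s)\,ds$. Then $y>0$ and $y'=D$. By Lemmas 3 and 4,

$$
y\le\mu_M-L\le R\,\|1+u\|_2\sqrt{y'} .
$$

Hence $\|1+u\|_2^{-2}\le R^2y'/y^2$, and integration gives

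$$
\int_0^\infty\|1+u(t)\|_2^{-2}\,dt\le \frac{R^2}{y(0)}.
$$

Since $\|1+u\|_2^2\le(|B|+M)(1+\|u\|_\infty)$, this integral would diverge if $\|u(t)\|_\infty=O(t)$ as $t\to\infty$. ∎

It remains to find initial values of low energy.

**Lemma 5.** *If $M>M_c$, then $\inf_{\mathcal I_M}\mathcal L=-\infty$.*

*Proof.* The constant in (2) is optimal, and both sides of (2) are homogeneous of degree two. So there is $h$ with

$$
\|h\|_1=M,\qquad \delta:=\frac12Q(h)-\frac{\|h\|_m^m}{m-1}>0 .
$$

Replacing $h$ by the symmetric decreasing rearrangement of $|h|$ preserves the norms and does not decrease $Q$, by Riesz's inequality [10, Theorem 3.7]. Since $Q$ is continuous on $L^1\cap L^m$, we may then approximate and assume that $h$ is nonnegative, radial, smooth and compactly supported.

Put $u_\lambda(x)=\lambda^dh(\lambda x)$ and $f_\lambda=E*u_\lambda$, so that $f_\lambda(x)=\lambda^{d-2}(E*h)(\lambda x)$. For large $\lambda$, the support of $u_\lambda$ lies in $B$, so $(u_\lambda,u_\lambda)\in\mathcal I_M$ and

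$$
\int_Bu_\lambda f_\lambda=\int_{\mathbb R^d}|\nabla f_\lambda|^2=\lambda^{d-2}Q(h),\qquad\int_Bu_\lambda^m=\lambda^{d-2}\|h\|_m^m .
$$

Also $0\le f_\lambda\le C\min\{\lambda,|x|^{-1}\}^{d-2}$, with $C$ independent of $\lambda$. Thus $f_\lambda^2\le C^2\lambda^{d-3}|x|^{1-d}$ and $\int_Bf_\lambda^2=O(\lambda^{d-3})$. Expanding $\|Ku_\lambda-f_\lambda\|_H^2\ge0$, we find

$$
\frac12\|Ku_\lambda\|_H^2\ge\int_Bu_\lambda f_\lambda-\frac12\|f_\lambda\|_H^2\ge\frac12\lambda^{d-2}Q(h)-O(\lambda^{d-3}).
$$

By (3) and $\phi(s)/s^m\to1/(m-1)$, it follows that $\mathcal L(u_\lambda,u_\lambda)\le(-\delta+o(1))\lambda^{d-2}\to-\infty$. ∎

Theorem 2(a) and Lemma 5 prove **Theorem 1(II)**, with $\mu=\mu_M$.

## 4. Boundedness below the critical mass

**Lemma 6.** *Let $N_0=4\|u^0\|_\infty+\|w^0\|_\infty$. There is $C=C(d)$ such that every solution satisfies, for all $T>0$,*

$$
\max_{t\le T}\|u(t)\|_\infty\le N_0+C\max_{t\le T}\|u(t)\|_m^{m/(m-1)} .
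$$

*Proof.* All constants $c,C,C_1>0$ in this proof depend only on $d$. Let $N$ and $W$ be the suprema of $u$ and $w$ on $[0,T]\times B$. We may assume $N\ge N_0$. Then $W\le N$, because

$$
w(t)=e^{-t}w^0+\int_0^te^{s-t}u(s)\,ds. \tag{6}
$$

For $k\ge N/2$ put

$$
f=(u-k)_+,\qquad a(k)=\sup_{t\le T}|\{u(t)>k\}| .
$$

Then $f(0)=0$ and $a(k)\le2M/N\le|B|/2$.

Test the equation for $u$ with $f$. Since $u\nabla f=\nabla(\frac12f^2+kf)$ and $-\Delta v=w-v\le W$,

$$
\frac12\frac d{dt}\|f\|_2^2+\int P'(u)|\nabla f|^2=\int\Big(\frac f2+k\Big)f\,(w-v)\le NW\,a(k)^{1/2}\|f\|_2 .
$$

On $\{f>0\}$ we have $P'(u)\ge\frac12N^{m-1}$. As $f$ vanishes on at least half of $B$, the Sobolev–Poincaré inequality gives $\|f\|_{2d/(d-2)}\le C\|\nabla f\|_2$. By Hölder's inequality, $\|f\|_2^2\le Ca(k)^{2/d}\|\nabla f\|_2^2$. So if $a(k)>0$,

$$
\frac12\frac d{dt}\|f\|_2^2\le NW\,a(k)^{1/2}\|f\|_2-cN^{m-1}a(k)^{-2/d}\|f\|_2^2 .
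$$

Starting from zero, $\|f\|_2$ cannot exceed the value beyond which the right side is negative. Since $2-m=2/d$, this means

$$
\|f(t)\|_2\le CWN^{2/d}a(k)^{1/2+2/d}\qquad(0\le t\le T).
$$

This also holds if $a(k)=0$. By Chebyshev's inequality,

$$
(l-k)^2a(l)\le CW^2N^{4/d}a(k)^{1+4/d}\qquad(l>k\ge N/2).
$$

Take $k_j=(\frac34-2^{-j-2})N$ and $Y_j=Na(k_j)$ for $j\ge0$. Then

$$
Y_{j+1}\le C_1(W/N)^2\,4^j\,Y_j^{1+4/d}.
$$

If $C_1(W/N)^2Y_0^{4/d}\le2^{-d/2}$, induction gives $Y_j\le2^{-jd/2}Y_0\to0$. Then $u\le\frac34N$ on $[0,T]\times B$, contrary to the definition of $N$. Therefore

$$
N\le CW\,Y_0^{2/d},\qquad Y_0=Na(N/2). \tag{7}
$$

Since $W\le N$, it follows that $Y_0\ge c$. On the other hand, Chebyshev's inequality gives $Y_0\le2^mN^{1-m}\max_{t\le T}\|u(t)\|_m^m$. This proves the lemma. ∎

**Proof of Theorem 1(I).** Fix $t$ and extend $u=u(t)$ by zero outside $B$. In $B$ we have $\Delta(z-E*u)=z\ge0$. On $\partial B$ we have $z-E*u\le b$ by (4). The maximum principle gives $z\le E*u+b$ in $B$, so

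$$
\|z\|_H^2=\int uz\le Q(u)+bM .
$$

Now Lemma 3, (5), (2) and $P(u)\ge u^m$ yield

$$
L(0)\ge L(t)\ge\frac{1-(M/M_c)^{2/d}}{m-1}\,\|u(t)\|_m^m-\frac{bM}2-\frac{4(|B|+M)}{m-1}.
$$

For $M<M_c$ this bounds $\|u(t)\|_m$ uniformly in $t$. Then $u$ is bounded by Lemma 6, $w$ is bounded by (6), and $0\le v\le\|w\|_\infty$. ∎

This completes the proof of Theorem 1.

**Remark 7.** The proof of Lemma 6 uses the solution only on $[0,T]$. For any mass we have $Y_0\le2M$, so (7) and (6) give

$$
N(T)\le N_0+CM^{2/d}\Big(\|w^0\|_\infty+\int_0^TN(t)\,dt\Big),
$$

where $N(T)=\max_{t\le T}\|u(t)\|_\infty$. By Gronwall's lemma, $\|u(t)\|_\infty$ grows at most exponentially. In particular, a local solution cannot become unbounded in finite time.

## 5. Complement: the stationary energy level

**Proof of Theorem 2(b).** The constant $u=w=M/|B|$ is stationary, so $\mu_M^s<\infty$. A stationary solution has $\mathcal D=0$ by Lemma 3, and hence $\mathcal L\ge\mu_M$ by Lemma 4. Thus $\mu_M^s\ge\mu_M$.

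Now suppose that $\|u(t_n)\|_m$ is bounded along some sequence $t_n\to\infty$. We construct a stationary solution in $\mathcal I_M$ with energy at most $L(0)$. This shows $L(0)\ge\mu_M^s$ and proves the assertion.

*Step 1: choice of times.* Since $m>2d/(d+2)$, the operator $K:L^m\to H^1$ is bounded. So $z(t_n)$ is bounded in $H^1$. By (3), $\phi\ge0$ and $L(t_n)\le L(0)$, the numbers $L(t_n)$ are bounded below and $v(t_n)$ is bounded in $H^1$. Lemma 3 then gives $\int_0^\infty D\,dt<\infty$.

Choose $s_n\in[t_n,t_n+1]$ with $D(s_n)\to0$. Write $u_n,v_n,z_n,J_n$ for the values at time $s_n$. As $\|v_t\|_H^2\le D$, the sequence $v_n$ is bounded in $H^1$.

*Step 2: passage to the limit.* Put $g_n=(1+u_n)^{m-1}$. The definition of $J$ gives

$$
\frac m{m-1}\nabla g_n=\frac{J_n}{1+u_n}+\frac{u_n}{1+u_n}\nabla v_n. \tag{8}
$$

The first term on the right tends to zero in $L^2$, and the second is bounded in $L^2$. Also $\int g_n\le|B|+M$. Hence $g_n$ is bounded in $H^1\subset L^{2d/(d-2)}$. Since $(m-1)\frac{2d}{d-2}=2$, the sequence $u_n$ is bounded in $L^2$.

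By Rellich's theorem, a subsequence of $u_n$ converges almost everywhere, and hence in $L^m$ because $m<2$. The limit $u_*\in L^2$ is nonnegative and radial, and has mass $M$. It follows that $z_n\to z_*=Ku_*$ in $H^1$. Since $D(s_n)\to0$, also $v_n\to z_*$ in $H^1$. Passing to the limit in (8), we find that $g_*=(1+u_*)^{m-1}\in H^1$ satisfies

$$
\frac m{m-1}\nabla g_*=\frac{u_*}{1+u_*}\nabla z_*. \tag{9}
$$

*Step 3: regularity.* Suppose $u_*\in L^q$ with $2\le q<\infty$. Then $z_*\in W^{2,q}$, and $|\nabla g_*|\le|\nabla z_*|$ by (9). Apply the Sobolev embedding first to $\nabla z_*$ and then to $g_*$.

If $q>d/2$, this gives $g_*\in L^\infty$. If $q\le d/2$, it gives $g_*\in L^r$ whenever $1/r>1/q-2/d$. In the latter case $u_*\in L^{\tilde q}$ with $1/\tilde q=1/q-1/d$, because

$$
\frac1{m-1}\Big(\frac1q-\frac2d\Big)=\frac1q-\frac{2(1-1/q)}{d-2}<\frac1q-\frac1d .
$$

Starting from $q=2$, we reach $u_*\in L^\infty$ after finitely many steps.

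Consequently $z_*\in W^{2,p}\subset C^1(\bar B)$. By (9), $u_*$ is Lipschitz and

$$
\nabla u_*=\frac{u_*}{P'(u_*)}\nabla z_* .
$$

Thus $u_*\in W^{2,p}$, $\partial_\nu u_*=0$ on $\partial B$, and $\nabla P(u_*)=u_*\nabla z_*$. So $(u_*,u_*)\in\mathcal I_M$ is a stationary solution. Finally, (3) and Fatou's lemma give

$$
\mathcal L(u_*,u_*)\le\liminf_{n\to\infty}L(s_n)\le L(0).\qquad∎
$$
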